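\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lip}{\mathcal{L}\mathit{ip}}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\G}{\mathsf G}
\newcommand{\W}{\mathsf W}
\newcommand{\Z}{\mathsf Z}

\begin{document}

\title[High-dimensional convex bodies]
{Convergence of high-dimensional\\ convex bodies to log-concave spaces}
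\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazukawa and Shioya determined when a sequence of ellipsoids asymptotically concentrates, when it converges in Gromov's concentration topology, and when it box converges. We prove that their three criteria hold for arbitrary convex bodies and log-concave measures, and that in all three cases the limit is generated by the limits of the marginals. For sequences that converge only weakly, this description of the limit is false in general. We prove it for Orlicz ellipsoids, including the $l^p$-ellipsoids for all $1\le p<\infty$.
\end{abstract}

\keywords{convex body, log-concave measure, concentration topology, pyramid, box distance, Orlicz ball}
\subjclass[2020]{53C23, 52A23}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov \cite[Chapter 3$\frac12_+$]{Gr} (see also \cite{Sh}) compares metric measure spaces in several ways. The box distance $\square$ compares their distance functions. The observable distance $\dconc$ compares their sets of $1$-Lipschitz functions and induces the concentration topology. It is not complete, and a $\dconc$-Cauchy sequence is said to concentrate asymptotically. Weaker still is the weak convergence in the compact space of pyramids.

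Kazukawa and Shioya \cite[Theorems 1.1 and 1.2]{KS} showed that ellipsoids distinguish all of these notions. Suppose that the $j$-th ellipsoid has dimension $n(j)\to\infty$ and semi-axes $\sqrt{n(j)-1}\,a_{ij}$, listed in nonincreasing order, and that $a_{ij}\to a_i$ for each $i$. Then the ellipsoids converge weakly to the Gaussian space $\Gamma^\infty_{\{a_i^2\}}$. They asymptotically concentrate exactly when $a_i\to0$, converge in the concentration topology exactly when $\{a_i\}\in l^2$, and box converge exactly when $\{a_{ij}\}_i\to\{a_i\}$ in $l^2$.

Limits are also known for Stiefel and flag manifolds \cite{ST}, Cauchy distributions \cite{EKM}, radial measures on Poincar\'e balls \cite{Yo}, and classical groups \cite{CSUY}. Gigli, Suzuki and Vincini \cite{GSV} obtain the first two criteria for infinite Gaussian products, regarded as extended metric measure spaces. Each of these results concerns an explicit family with a large symmetry group or a product structure. In this paper we show that the three criteria require only convexity.

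We now give the precise statements. Let $\mu$ be a probability measure on $\R^n$ with a log-concave density, for example the normalized volume of a convex body. After an isometry, $\mu$ is in \emph{principal position}: its barycenter is the origin and its covariance matrix is diagonal with entries $a_1^2\ge\dots\ge a_n^2$. We call the numbers $a_i>0$ the \emph{principal deviations} of $\mu$. We regard $\R^n$ as a subspace of $l^2$, put $a_i:=0$ for $i>n$, and write $\pi_k$ for the projection to the first $k$ coordinates.

Consider a sequence $X_j=(\R^{n(j)},\|\cdot\|,\mu_j)$ of such spaces, each in principal position, with principal deviations $\{a_{ij}\}_i$. If $a_{1j}\to\infty$, then already the law of the first coordinate spreads out indefinitely. We therefore assume the following.
\begin{enumerate}
\item[(B1)] $a_{1j}$ is bounded in $j$.
\item[(B2)] For each $k$, the marginal $(\pi_k)_*\mu_j$ converges weakly to a probability measure $\nu^k$ on $\R^k$ as $j\to\infty$.
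\end{enumerate}
By tightness and a diagonal argument, every sequence with (B1) has a subsequence with (B2). Under these conditions $a_{ij}$ has a limit $a_i$ as $j\to\infty$. The spaces $\Lambda^k:=(\R^k,\|\cdot\|,\nu^k)$ generate a pyramid $\cP\Lambda^\infty$, which is associated with a metric measure space $\Lambda^\infty$ if $\{a_i\}\in l^2$ (see Subsection \ref{ssec:space}).

\begin{thm}\label{thm:main}
Let $\{X_j\}$ satisfy {\rm(B1)} and {\rm(B2)}.
\begin{enumerate}
\item $\{X_j\}$ asymptotically concentrates if and only if $a_i\to0$ as $i\to\infty$. In this case it converges weakly to $\cP\Lambda^\infty$.
\item $\{X_j\}$ converges in the concentration topology if and only if $\{a_i\}\in l^2$. In this case the limit is $\Lambda^\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:box}
Let $\{X_j\}$ satisfy {\rm(B1)} and {\rm(B2)}. Then $\{X_j\}$ box converges if and only if
\[
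\sum_{i=1}^\infty a_i^2<+\infty
\quad\text{and}\quad
\lim_{j\to\infty}\sum_{i=1}^\infty(a_{ij}-a_i)^2=0 .
\]
\end{thm}

For convex bodies with $n(j)\to\infty$, both theorems also hold for the boundaries, equipped with the Euclidean distance and the cone measure (Lemma \ref{lem:boundary}). The main step is the following approximation theorem, in which $k$ does not depend on the dimension and no rate of decay is assumed.

\begin{thm}\label{thm:reduction}
Let $\{b_i\}$ be a nonincreasing sequence tending to zero and let $\varepsilon>0$. There exists $k$ with the following property. If a log-concave measure $\mu$ on $\R^n$ in principal position has principal deviations $a_i\le b_i$, then for every $1$-Lipschitz function $f$ on $\R^n$ there is a $1$-Lipschitz function $g$ on $\R^k$ such that
\[
\int|f-g\circ\pi_k|\,d\mu\le\varepsilon .
\]
\end{thm}

We use the solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture given in the recent preprints \cite{BKL,BK,Mi26}; see Theorem \ref{thm:KLS}. This cannot be avoided. For $a_1=0$, Theorem \ref{thm:main} says that $\{X_j\}$ is a L\'evy family, and this statement is equivalent to the KLS conjecture by E.~Milman's theorem that concentration implies a spectral gap for log-concave measures \cite{Mi11}.

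It remains to ask whether $X_j$ converges weakly to $\cP\Lambda^\infty$ also when $\lim_i a_i>0$, as ellipsoids do. The answer is negative for every such sequence $\{a_i\}$, even if all the $\nu^k$ are Gaussian (Proposition \ref{prop:sharp}). In this range the marginals do not determine the limit, and we do not identify the limit for general convex bodies. We do identify it for the following class.

Let $V:\R\to[\,0,\infty)$ be an even convex function that vanishes only at $0$ and for which $V(2t)/(1+V(t))$ is bounded. Let $\nu_V$ be the probability measure proportional to $e^{-V(t)}dt$, and put $m:=\int V\,d\nu_V$. An \emph{Orlicz ellipsoid} is a convex body of the form
\[
\mathcal E^n_{V,\{a_i\}}:=\Bigl\{\,x\in\R^n \Bigm| \sum_{i=1}^nV(x_i/a_i)\le mn\,\Bigr\}.
\]
We write $E^n_{V,\{a_i\}}$ either for this body with its normalized volume or for its boundary with the cone measure, in both cases with the Euclidean distance. Let $\Lambda^k_{V,\{a_i\}}$ be $\R^k$ with the image of the product measure $\nu_V^k$ under $x\mapsto(a_1x_1,\dots,a_kx_k)$, and let $\cP\Lambda^\infty_{V,\{a_i\}}$ be the pyramid generated by these spaces.

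\begin{thm}\label{thm:Orlicz}
Let $n(j)\to\infty$, and let the numbers $a_{ij}>0$, $1\le i\le n(j)$, be bounded and nonincreasing in $i$, with $a_{ij}\to a_i$ for each $i$. Then $E^{n(j)}_{V,\{a_{ij}\}_i}$ converges weakly to $\cP\Lambda^\infty_{V,\{a_i\}}$. Moreover, the criteria of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:box}} hold with these numbers $a_{ij}$.
\end{thm}

The choice $V(t)=|t|^p/p$ gives the $l^p$-ellipsoids, and $p=2$ gives the two main theorems of \cite{KS}. The convergence of the marginals of Orlicz balls is known \cite{BW,JP}; the point of Theorem \ref{thm:Orlicz} is that the limit contains nothing beyond what they generate. For $p\ge2$, Lata\l a and Wojtaszczyk \cite{LW} transported the Gaussian measure to the $l^p$-ball with a universal Lipschitz constant. To identify the limit we need a transport from $\nu_V^n$ whose Lipschitz constant tends to one.

Here is an outline of the proofs. For Theorem \ref{thm:reduction}, one would like to condition on the first $k$ coordinates and apply the KLS theorem on the fibers. However, conditioning can greatly increase the covariance. For the product of $k$ copies of the density proportional to $e^{-t}$ on $\{|y|\le\varepsilon t\}$, the $y$-variables have covariance $\frac23\varepsilon^2 t_*I$ with $t_*=3$, whereas their covariance given the $t$-variables has norm $\varepsilon^2\max_it_i^2/3$, which is of order $\varepsilon^2\log^2k$. A second difficulty is that fiber averages of a $1$-Lipschitz function need not be $1$-Lipschitz.

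We instead add Gaussian noise to a random point and read the result one direction at a time, always choosing an unread direction of largest conditional variance. A potential function, which ignores small eigenvalues, shows that the large variances are exhausted after a bounded amount of information has been read. The remaining directions then carry almost no information about $f$. This gives an approximation of $f$ in $k$ variables whose gradient exceeds one only slightly in $L^2$, and a transport argument replaces it by a $1$-Lipschitz function.

Conditioning on Gaussian observations is a form of Eldan's stochastic localization \cite{El13}; see \cite{EM,KP}. Decompositions of a measure into pieces of small covariance at a small cost in entropy appear in \cite{El20,EM}. What we need in addition is to control the operator norm of the covariance at a cost that does not involve the small eigenvalues.

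For Theorem \ref{thm:Orlicz}, we reduce to eventually constant axes as in \cite{KS}. The radial map used there is no longer suitable, since for nonquadratic $V$ its differential is an oblique projection. We replace it by an approximate version of the heat flow transport of Kim and E.~Milman \cite{KM}.

\section{Preliminaries}

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. Outside Section \ref{sec:Orlicz}, $C$ denotes a universal constant that may change from line to line.

\subsection{Box distance, observable distance and pyramids}

The material in this subsection is found in \cite{Sh} and is summarized in \cite[Section 2]{KS}. An \emph{mm-space} is a complete separable metric space with a Borel probability measure; it is identified with the support of the measure. We write $Y\prec X$ if there is a measure-preserving $1$-Lipschitz map from $X$ to $Y$. The Prokhorov and total variation distances are denoted by $\dP$ and $\dTV$. The Ky Fan distance of two functions is the infimum of the $\varepsilon$ such that they differ by more than $\varepsilon$ only on a set of measure at most $\varepsilon$. It is at most the square root of their $L^1$-distance.

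A \emph{parameter} of $X$ is a measure-preserving Borel map $[\,0,1\,)\to X$. The distance $\square(X,Y)$ is the infimum of the $\varepsilon$ such that, for some parameters, the pull-backs of the two metrics differ by at most $\varepsilon$ on $I_0\times I_0$ for a set $I_0$ of measure at least $1-\varepsilon$. The distance $\dconc(X,Y)$ is the infimum, over all parameters, of the Hausdorff distance in the Ky Fan metric between the pull-backs of the sets $\Lip_1(X)$ and $\Lip_1(Y)$ of $1$-Lipschitz functions.

A \emph{pyramid} is a nonempty box closed set of isomorphism classes of mm-spaces that is directed and downward closed for $\prec$. An example is $\cP X:=\{Y\mid Y\prec X\}$. Pyramids form a compact metric space with a metric $\rho$, and $\rho$-convergence is called \emph{weak convergence}. Weak convergence of $X_j$ means that of $\cP X_j$. We use three facts.
\begin{enumerate}
\item[(P1)] $\rho(\cP X,\cP Y)\le\dconc(X,Y)\le\square(X,Y)$. For two measures on one metric space, the box distance is at most $2\dP\le2\dTV$.
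\item[(P2)] If $\cP_j$ converges weakly to $\cP$, then $\cP$ is the set of box limits of sequences $Y_j\in\cP_j$.
\item[(P3)] An asymptotically concentrating sequence converges weakly to a pyramid $\cP$ for which the spaces $\Lip_1(X)/\{\text{constants}\}$, $X\in\cP$, with the Ky Fan metric, form a Gromov--Hausdorff precompact family.
\end{enumerate}

\subsection{Log-concave measures}

A probability measure on a Euclidean space is \emph{log-concave} if it has a log-concave density on some affine subspace. This class is closed under products, affine images and weak limits. We refer to \cite{BGVV} for this and for the first two facts below.
\begin{enumerate}
\item[(L1)] (Borell's lemma) If $\X$ is a log-concave random vector, $q$ is a seminorm and $\Prob(q(\X)\le D)\ge2/3$, then $\E q(\X)^4\le CD^4$. In particular $\E q(\X)^4\le C(\E q(\X)^2)^2$.
\item[(L2)] A log-concave measure on $\R$ of variance $a^2>0$ has density at most $C/a$.
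\item[(L3)] (Brascamp--Lieb \cite{BL}) If the density of $\mu$ is a log-concave function times $e^{-\|x\|^2/2s}$, then $\Var_\mu f\le s$ for every $1$-Lipschitz $f$.
\item[(L4)] Let $\nu$ have a log-concave density, let $\nu_0,\nu_1\le\nu$ be measures of equal mass, and let $\omega$ be their optimal coupling for the quadratic cost. Then the image of $\omega$ under $(x,y)\mapsto(1-t)x+ty$ is at most $\nu$ for every $t\in[\,0,1\,]$.
\end{enumerate}
Fact (L4) follows from McCann's inequality $p_t((1-t)x+ty)\le p_0(x)^{1-t}p_1(y)^t$, valid $\omega$-a.e.\ for the densities $p_t$ of the interpolating measures \cite{Mc}.

The next theorem is \cite[Theorem 1.1]{BKL}, whose proof builds on a criterion of Song and Zhang. Other proofs are given in \cite{BK,Mi26}.

\begin{thm}[KLS theorem]\label{thm:KLS}
There is a universal constant $C_0$ such that
\[
\Var_\mu f\le C_0\|\Cov\mu\|\int\|\nabla f\|^2\,d\mu
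\]
for every probability measure $\mu$ on $\R^n$ with a log-concave density and every locally Lipschitz $f\in L^2(\mu)$.
\end{thm}

\subsection{Log-concave spaces}\label{ssec:space}

Assume (B1) and (B2). By (L1) the second moments of the marginals converge. Hence $a_i:=\lim_ja_{ij}$ exists, and $\nu^k$ is a centered log-concave measure with diagonal covariance $(a_1^2,\dots,a_k^2)$.

Since $\nu^k$ is a marginal of $\nu^{k+1}$, the pyramids $\cP\Lambda^k$ increase. They converge weakly to the box closure of their union, which we denote by $\cP\Lambda^\infty$. If the $\nu^k$ are Gaussian, this is the Gaussian pyramid $\cP\Gamma^\infty_{\{a_i^2\}}$. If $\{a_i\}\in l^2$, the projective limit $\nu^\infty$ of the $\nu^k$ is carried by $l^2$, and $\nu^k\to\nu^\infty$ weakly there. In that case $\Lambda^k$ box converges to the mm-space $\Lambda^\infty:=(l^2,\|\cdot\|,\nu^\infty)$, and $\cP\Lambda^\infty$ is its pyramid.

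\begin{lem}\label{lem:lower}
Under {\rm(B1)} and {\rm(B2)}, the weak limit of any weakly convergent subsequence of $\{X_j\}$ contains $\cP\Lambda^\infty$.
\end{lem}

\begin{proof}
The spaces $(\R^k,\|\cdot\|,(\pi_k)_*\mu_j)\prec X_j$ box converge to $\Lambda^k$. Apply (P2).
\end{proof}

Let $K$ be a convex body with the origin in its interior. We denote its normalized volume by $\epsilon_K$. The \emph{cone measure} $\sigma_K$ is the image of $\epsilon_K$ under the radial projection to $\partial K$. For an ellipsoid, this is the boundary measure used in \cite{KS}.

\begin{lem}\label{lem:boundary}
If $K\subset\R^n$ has its barycenter at the origin and largest principal deviation $a_1$, then $\dP(\epsilon_K,\sigma_K)^4\le2a_1^2/(n+1)$.
\end{lem}

\begin{proof}
The measure $\epsilon_K$ is the law of $U\Theta$, where $\Theta$ has law $\sigma_K$ and $U$ is independent of $\Theta$ with density $nu^{n-1}$ on $[\,0,1\,]$. Therefore
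\[
\dP(\epsilon_K,\sigma_K)^4\le\E\|\Theta-U\Theta\|^2
=\frac{\E(1-U)^2}{\E U^2}\,\E\|U\Theta\|^2\le\frac{2}{n(n+1)}\,na_1^2 .\qedhere
\]
\end{proof}

\section{Weak convergence of convex bodies}\label{sec:weak}

This section contains the proofs of Theorems \ref{thm:reduction} and \ref{thm:main}. We begin with the potential function. For $\theta>0$ and a positive semidefinite matrix $B$ with eigenvalues $\lambda_i^2$, $\lambda_i\ge0$, put
\[
\Phi_\theta(B):=\sum_i(\lambda_i-\theta)_+^2 .
\]
The Hilbert--Schmidt distance between two square matrices is at least the Euclidean distance between their ordered singular values \cite{Mir}. Hence
\begin{equation}\label{eq:Mirsky}
\Phi_\theta(TT^*)\le\|T-K\|_\HS^2\qquad\text{whenever }\|K\|\le\theta .
\end{equation}

\begin{lem}\label{lem:matrix}
Let $B$ be positive semidefinite with $\|B\|\le\lambda^2$, and let $S$ be a random positive semidefinite matrix with $\E S^2\le I$. Then
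\[
\E\,\Phi_\theta(B^{1/2}S^2B^{1/2})\le\Phi_\theta(B)+\theta\lambda\,\E\|S^2-I\|_\HS^2 .
\]
\end{lem}

\begin{proof}
Define $K:=\min\{B^{1/2},\theta\}$ by functional calculus and put $N:=B^{1/2}-K$. These matrices commute and are positive semidefinite, and $\tr N^2=\Phi_\theta(B)$. We apply \eqref{eq:Mirsky} with $T=B^{1/2}S$. Using $2(S^2-S)=(S^2-I)+(S-I)^2$, we get
\begin{align*}
\Phi_\theta(B^{1/2}S^2B^{1/2})&\le\|NS+K(S-I)\|_\HS^2\\
&=\tr(N^2S^2)+\tr\bigl(KN(S^2-I)\bigr)+\tr\bigl(KB^{1/2}(S-I)^2\bigr).
\end{align*}
The expectations of the first two terms are at most $\Phi_\theta(B)$ and $0$, respectively. For the third, use $KB^{1/2}\le\theta\lambda I$ and $(S-I)^2\le(S^2-I)^2$.
\end{proof}

The next lemma describes the effect of a single observation.

\begin{lem}\label{lem:step}
There is a universal constant $c_0\in(0,1)$ with the following property. Let $0<\eta\le\sqrt s$ and $\theta:=c_0\eta$. Let $\W$ be a log-concave random vector with nondegenerate covariance $B$, and let $u$ be a unit eigenvector for the largest eigenvalue $\lambda^2$ of $B$, where $\lambda\ge\eta$. Let $\xi$ be the sum of $\langle u,\W\rangle$ and an independent centered Gaussian variable of variance $s$. Denote by $p$ the density of $\xi$, and by $B'$ the conditional covariance, given $\xi$, of the projection of $\W$ to $u^\perp$. Then $H:=(\sqrt{2\pi s}\,p(\xi))^{-1}$ satisfies $H\ge1$, and
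\[
\E\log H\le\frac{2\lambda^2}{\eta^2},\qquad
\E\,\Phi_\theta(B')\le\Phi_\theta(B)-\frac{\lambda^2}{2}.
\]
\end{lem}

\begin{proof}
We may assume $\E\W=0$. By Bayes' formula, the conditional law of $\W$ given $\xi$ has the density
\begin{equation}\label{eq:Bayes}
x\longmapsto H\exp\bigl(-(\xi-\langle u,x\rangle)^2/2s\bigr)\le H
\end{equation}
with respect to the law of $\W$. In particular $H\ge1$. Put $v:=\E\xi^2=\lambda^2+s$. The Cauchy--Schwarz inequality with the weight $1+t^2/v$ gives $(\int\sqrt p\,dt)^2\le2\pi\sqrt v$. Since $v/s\le2\lambda^2/\eta^2$, we obtain
\begin{equation}\label{eq:H}
\E H^{1/2}=(2\pi s)^{-1/4}\int\sqrt p\,dt\le(2\pi v/s)^{1/4}\le2\sqrt{\lambda/\eta}.
\end{equation}
By Jensen's inequality, $\E\log H\le\log(4\lambda/\eta)\le2\lambda^2/\eta^2$.

Let $B_\perp$ be the restriction of $B$ to $u^\perp$, and let $\Z$ be the image under $B_\perp^{-1/2}$ of the projection of $\W$ to $u^\perp$. Then $\Z$ is centered and log-concave with covariance $I$. For a symmetric matrix $M$ with $\|M\|_\HS=1$, put $q(z):=\langle Mz,z\rangle-\tr M$. We have $\E q(\Z)=0$ and $\E\|\nabla q(\Z)\|^2=4$, so that $\E\|\nabla q(\Z)\|^4\le C$ by (L1). Theorem \ref{thm:KLS}, applied to $q$ and to $q^2$, gives $\E q(\Z)^2\le C$ and
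\[
\E q(\Z)^4\le C+C\,\E\bigl[q(\Z)^2\|\nabla q(\Z)\|^2\bigr]\le C+C(\E q(\Z)^4)^{1/2}.
\]
Thus $\E q(\Z)^4\le C$. By \eqref{eq:Bayes}, $|\E[q(\Z)\mid\xi]|\le CH^{1/4}$ for every value of $\xi$. Taking the supremum over $M$ yields
\[
\|\E[\Z\otimes\Z\mid\xi]-I\|_\HS\le CH^{1/4}.
\]
This also gives $\|\E[\Z\mid\xi]\|^2\le\|\E[\Z\otimes\Z\mid\xi]\|\le CH^{1/4}$. Hence $S:=\Cov(\Z\mid\xi)^{1/2}$ satisfies $\|S^2-I\|_\HS^2\le CH^{1/2}$. Moreover, $\E S^2\le I$ and $B'=B_\perp^{1/2}S^2B_\perp^{1/2}$. Lemma \ref{lem:matrix} and \eqref{eq:H} imply
\[
\E\,\Phi_\theta(B')\le\Phi_\theta(B_\perp)+C\theta\lambda\sqrt{\lambda/\eta}
\le\Phi_\theta(B)-(1-c_0)^2\lambda^2+Cc_0\lambda^2 .
\]
It remains to take $c_0$ small.
\end{proof}

\begin{prop}\label{prop:noise}
Let $\{b_i\}$ be a nonincreasing sequence tending to zero, and let $s,\delta>0$. There exists $k$ with the following property. Let $\X$ be a random vector whose law $\mu$ is as in Theorem {\rm\ref{thm:reduction}}, let $\G$ be an independent standard Gaussian vector in $\R^n$, and put $\Y:=\X+\sqrt s\,\G$. Then every Borel function $f$ with $|f|\le1$ satisfies
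\[
\E\bigl(\E[f(\X)\mid\Y]-\E[f(\X)\mid\pi_k\Y]\bigr)^2\le\delta .
\]
\end{prop}

\begin{proof}
Choose $\eta\in(0,\sqrt s\,]$ with $2C_0\eta^2/s\le\delta/2$. Put $\theta:=c_0\eta$ and $A:=\sum_i(b_i-\theta)_+^2$, which is a finite sum. Choose $k$ such that
\begin{equation}\label{eq:k}
b_{k+1}^2\exp\bigl(8A/(\eta^2\delta)\bigr)\le\eta^2 .
\end{equation}
There is nothing to prove if $n\le k$, so we assume $n>k$.

We construct a random orthonormal basis $u_1,\dots,u_k$ of $\R^k$. Suppose that $u_1,\dots,u_l$ are defined, where $l\ge0$. Let $U_l$ be their span, put $\xi_i:=\langle u_i,\Y\rangle$, and let $\cF_l$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_l$. Let $B_l$ be the conditional covariance, given $\cF_l$, of the projection of $\X$ to $\R^k\cap U_l^\perp$. Put $\lambda_l:=\|B_l\|^{1/2}$, with $\lambda_k:=0$. If $l<k$, let $u_{l+1}$ be an $\cF_l$-measurable unit eigenvector of $B_l$ for the eigenvalue $\lambda_l^2$. The whole construction is a function of $\pi_k\Y$.

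Orthogonal components of a standard Gaussian vector are independent. Induction on $l$ therefore shows that, conditionally on $\cF_l$, the projection of $\G$ to $U_l^\perp\subset\R^n$ is standard Gaussian and independent of $\X$, and that $\X$ has the law
\[
d\mu^{(l)}(x)=\prod_{i=1}^lH_i\exp\bigl(-(\xi_i-\langle u_i,x\rangle)^2/2s\bigr)\,d\mu(x).
\]
Here $H_i\ge1$ is the variable $H$ of Lemma \ref{lem:step}, formed with the conditional density of $\xi_i$ given $\cF_{i-1}$. In particular, $\mu^{(l)}$ has a log-concave density.

Let $\tau\le k$ be the first $l$ with $\lambda_l\le\eta$. On the event $\{l<\tau\}\in\cF_l$ we apply Lemma \ref{lem:step} conditionally on $\cF_l$. Summing over $l$ and using $0\le\Phi_\theta$ and $\Phi_\theta(B_0)\le A$, we obtain
\[
\E\sum_{l<\tau}\lambda_l^2\le2A,\qquad
\E\log(H_1\cdots H_\tau)\le\frac{4A}{\eta^2}.
\]
By Markov's inequality, the event
\[
\Omega:=\{\,\log(H_1\cdots H_\tau)\le8A/(\eta^2\delta)\,\}\in\cF_\tau
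\]
has probability at least $1-\delta/2$. On $\Omega$, every unit vector $e\perp\R^k$ satisfies
\[
\int\langle e,x\rangle^2\,d\mu^{(\tau)}(x)\le H_1\cdots H_\tau\,b_{k+1}^2\le\eta^2
\]
by \eqref{eq:k}. Since also $\lambda_\tau\le\eta$, the projection $\W$ of $\X$ to $U_\tau^\perp$ satisfies
\begin{equation}\label{eq:cov}
\|\Cov(\W\mid\cF_\tau)\|\le2\eta^2\qquad\text{on }\Omega .
\end{equation}

We now condition on $\cF_\tau$, assume that $\Omega$ occurs, and write $\E'$ for the conditional expectation. Let $\G'$ be the projection of $\G$ to $U_\tau^\perp$. The part of $\Y$ not yet read is $\W+\sqrt s\,\G'$, so that
\[
D:=\E[f(\X)\mid\Y]-\E[f(\X)\mid\cF_\tau]=\psi(\W+\sqrt s\,\G')
\]
for a bounded function $\psi$. Put $\bar\psi(w):=\E'\psi(w+\sqrt s\,\G')$. Then $\E'\bar\psi(\W)=0$ and $\nabla\bar\psi(w)=s^{-1/2}\E'[\psi(w+\sqrt s\,\G')\G']$. Bessel's inequality gives $\E'\|\nabla\bar\psi(\W)\|^2\le s^{-1}\E'D^2$. By Theorem \ref{thm:KLS} and \eqref{eq:cov},
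\begin{align*}
\E'D^2=\E'[f(\X)D]=\E'[f(\X)\bar\psi(\W)]
&\le(\E'\bar\psi(\W)^2)^{1/2}\\
&\le\bigl(2C_0\eta^2s^{-1}\,\E'D^2\bigr)^{1/2}.
\end{align*}
Hence $\E[D^2\mid\cF_\tau]\le\delta/2$ on $\Omega$. Outside $\Omega$ this conditional variance is at most one, and so $\E D^2\le\delta$. Finally, $\E[f(\X)\mid\cF_\tau]$ is a function of $\pi_k\Y$, and among all such functions $\E[f(\X)\mid\pi_k\Y]$ is the closest to $\E[f(\X)\mid\Y]$ in $L^2$. The proposition follows.
\end{proof}

We also need a dimension-free quantitative form of the Sobolev-to-Lipschitz property. The use of geodesics of bounded density to obtain that property is well known (see \cite{Gi}). Dimension-free Lipschitz approximations are given in \cite{ABT}, but here the Lipschitz constant must be exactly one.

\begin{lem}\label{lem:StoL}
Let $\nu$ be a probability measure on $\R^k$ with a log-concave density. Let $F$ be a $C^1$ function with $|F|\le R$ and $\int(\|\nabla F\|-1)_+^2\,d\nu\le\alpha^2$. Then, for every $\varepsilon>0$,
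\[
\inf_{g\in\Lip_1(\R^k)}\int|F-g|\,d\nu\le\varepsilon+\alpha\varepsilon\lceil2R/\varepsilon\rceil^2 .
\]
\end{lem}

\begin{proof}
Let $d$ be the infimum, which we may assume to be positive. The set $\Lip_1(\R^k)$ is convex in $L^1(\nu)$. By the Hahn--Banach theorem there is $h$ with $|h|\le1$ such that $\int(F-g)h\,d\nu\ge d$ for all $g\in\Lip_1(\R^k)$. Taking constants for $g$ shows that $\int h\,d\nu=0$. The Kantorovich--Rubinstein duality then provides a coupling $\omega$ of $h_+\nu$ and $h_-\nu$ with
\[
d\le\int\bigl(F(x)-F(y)-\|x-y\|\bigr)\,d\omega(x,y).
\]
Put $M:=\lceil2R/\varepsilon\rceil$. The integrand is nonpositive where $\|x-y\|\ge M\varepsilon$. For $1\le l\le M$, let $\omega_l$ be the restriction of $\omega$ to $\{(l-1)\varepsilon\le\|x-y\|<l\varepsilon\}$ and let $m_l$ be its mass. The two marginals of $\omega_l$ are at most $\nu$. Their optimal coupling $\omega_l'$ for the quadratic cost satisfies $\int\|x-y\|^2d\omega_l'\le m_l(l\varepsilon)^2$. Using $\|\nabla F\|\le1+(\|\nabla F\|-1)_+$, the Cauchy--Schwarz inequality and (L4), we get
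\begin{align*}
\int(F(x)-F(y))\,d\omega_l
&\le\int_0^1\!\!\int\|\nabla F((1-t)x+ty)\|\,\|x-y\|\,d\omega_l'\,dt\\
&\le m_ll\varepsilon+\alpha\sqrt{m_l}\,l\varepsilon .
\end{align*}
Since $\int\|x-y\|\,d\omega_l\ge m_l(l-1)\varepsilon$ and $\sum_lm_l\le1$, summing over $l$ gives $d\le\varepsilon+\alpha\varepsilon M^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:reduction}}]
It suffices to obtain the bound $6\varepsilon$. We may assume $\int f\,d\mu=0$. By Theorem \ref{thm:KLS}, truncating $f$ at $\pm R$ changes it by at most $C_0b_1^2/R$ in $L^1(\mu)$. So, at the cost of an error $\varepsilon$, we may assume instead that $|f|\le R:=C_0b_1^2/\varepsilon$.

Put $s:=\varepsilon^2$. For a number $\delta>0$ to be chosen, take $k$, $\X$ and $\Y$ as in Proposition \ref{prop:noise}. We may assume $k<n$. For $y\in\R^k$ define
\[
F(y):=\E[f(\X)\mid\pi_k\Y=y],\qquad
Q(y):=\Var\bigl(\E[f(\X)\mid\Y]\bigm|\pi_k\Y=y\bigr).
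\]
The law $\nu$ of $\pi_k\Y$ is log-concave, and $\int Q\,d\nu\le R^2\delta$ by Proposition \ref{prop:noise}. By (L3) we have $\Var(f(\X)\mid\Y)\le s$, whence
\begin{equation}\label{eq:var}
\Var(f(\X)\mid\pi_k\Y=y)\le s+Q(y).
\end{equation}
Differentiating Bayes' formula shows that $F$ is smooth and that
\[
\nabla F(y)=s^{-1}\Cov\bigl(\pi_k\X,f(\X)\bigm|\pi_k\Y=y\bigr).
\]
Applying (L3) to the conditional law of $\pi_k\X$ gives $\|\Cov(\pi_k\X\mid\pi_k\Y=y)\|\le s$. Together with \eqref{eq:var} and the Cauchy--Schwarz inequality, this yields $\|\nabla F\|^2\le1+Q/s$. Therefore
\[
\E\bigl(f(\X)-F(\pi_k\Y)\bigr)^2\le\varepsilon^2+R^2\delta,\qquad
\int(\|\nabla F\|-1)_+^2\,d\nu\le\frac{R^2\delta}{\varepsilon^2}.
\]
If $\delta$ is small enough, depending only on $R$ and $\varepsilon$, then $\E|f(\X)-F(\pi_k\Y)|\le2\varepsilon$, and Lemma \ref{lem:StoL} gives $g_0\in\Lip_1(\R^k)$ with $\int|F-g_0|\,d\nu\le3\varepsilon$. The function $g(x):=\E g_0(x+\sqrt s\,\pi_k\G)$ is $1$-Lipschitz, and by Jensen's inequality
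\[
\E|f(\X)-g(\pi_k\X)|\le\E|f(\X)-g_0(\pi_k\Y)|\le5\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Assume that $a_i\to0$. We claim that the nonincreasing sequence $b_i:=\sup_ja_{ij}$ tends to zero. Indeed, if $a_N<\varepsilon$, then $a_{Nj}<\varepsilon$ for all but finitely many $j$, and for each exceptional $j$ we have $a_{ij}=0$ when $i$ is large.

Let $X_j^k:=(\R^k,\|\cdot\|,(\pi_k)_*\mu_j)$. A parameter of $X_j$ followed by $\pi_k$ is a parameter of $X_j^k$, and $1$-Lipschitz functions on $X_j^k$ pull back to $1$-Lipschitz functions on $X_j$. Conversely, every $1$-Lipschitz function on the support of $\mu_j$ extends to one on $\R^{n(j)}$, to which Theorem \ref{thm:reduction} applies. Hence $\sup_j\dconc(X_j,X_j^k)\to0$ as $k\to\infty$. By (B2) and (P1),
\[
\lim_{k\to\infty}\limsup_{j\to\infty}\dconc(X_j,\Lambda^k)=0 .
\]
It follows that $\{X_j\}$ is $\dconc$-Cauchy and converges weakly to $\cP\Lambda^\infty$. If $\{a_i\}\in l^2$, then $\Lambda^k$ box converges to $\Lambda^\infty$, and so $\dconc(X_j,\Lambda^\infty)\to0$.

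Assume next that $a_\infty:=\lim_ia_i>0$. For distinct $i,l\le k$, the law of $x_i-x_l$ under $\nu^k$ is log-concave with variance at least $2a_\infty^2$. By (L2), the $k$ coordinate functions are separated in $\Lip_1(\Lambda^k)/\{\text{constants}\}$ by a positive number independent of $k$. By Lemma \ref{lem:lower} and (P3), $\{X_j\}$ does not asymptotically concentrate.

Finally, assume that $X_j$ converges to an mm-space $X$ in the concentration topology. Then $\Lambda^k\prec X$ for all $k$ by Lemma \ref{lem:lower}. Choose $D$ such that two independent random points of $X$ are within distance $D$ with probability at least $2/3$. The same then holds for independent points $\Z,\Z'$ of $\Lambda^k$. Applying (L1) to $\Z-\Z'$, we get
\[
2\sum_{i=1}^ka_i^2=\E\|\Z-\Z'\|^2\le CD^2
\]
for every $k$. Thus $\{a_i\}\in l^2$.
\end{proof}

\section{Weak convergence of Orlicz ellipsoids}\label{sec:Orlicz}

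In this section we prove Theorem \ref{thm:Orlicz} and then show that its description of the limit fails for general convex bodies. Fix $V$ as in Section \ref{sec:intro}, and put
\[
K^n:=\Bigl\{\,x\in\R^n\Bigm|\sum_{i=1}^nV(x_i)\le mn\,\Bigr\},\qquad
Z(x):=\frac1{\sqrt n}\sum_{i=1}^n(V(x_i)-m).
\]
Under $\nu_V^n$, the law of $Z$ converges to the centered Gaussian measure of variance $v:=\Var_{\nu_V}V>0$. For $\beta\ge1$ let
\[
h^\beta(z):=\sqrt{1+\beta v}\;e^{-\beta z^2/2},
\]
so that $\int h^\beta(Z)\,d\nu_V^n\to1$ as $n\to\infty$. Let $\mu_{n,\beta}$ be the normalization of $h^\beta(Z)\nu_V^n$. The function $h^\beta$ is Lipschitz, and omitting a fixed number $N$ of variables changes $Z$ by $o(1)$ in $L^2(\nu_V^n)$. Hence
\begin{equation}\label{eq:drop}
\lim_{n\to\infty}\dTV(\mu_{n,\beta},\,\nu_V^N\otimes\mu_{n-N,\beta})=0 .
\end{equation}

\begin{lem}\label{lem:cone}
We have $\displaystyle\lim_{\beta\to\infty}\limsup_{n\to\infty}\dP(\mu_{n,\beta},\sigma_{K^n})=0$.
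\end{lem}

\begin{proof}
In this proof $C$ depends only on $V$. Put $w(t):=tV'(t)$. By convexity and the growth condition, $0\le w(\lambda t)\le V(2\lambda t)\le C(1+V(t))$ for $0\le\lambda\le2$. In particular $J:=\Var_{\nu_V}w$ is finite. Integration by parts gives $\int w\,d\nu_V=1$.

Write $x=e^{r/\sqrt n}y$ with $r=r(x)\in\R$ and $y\in\partial K^n$. For fixed $t\in\R$, the inequality $r(x)\le t$ is equivalent to
\[
Z(x)\le\int_0^t\frac1n\sum_{i=1}^nw(e^{-u/\sqrt n}x_i)\,du .
\]
The right-hand side tends to $t$ in $L^1(\nu_V^n)$, by dominated convergence and the law of large numbers. So, for every $t$, the symmetric difference of $\{r\le t\}$ and $\{Z\le t\}$ has measure tending to zero. Since the laws of $Z$ are tight, it follows that
\begin{equation}\label{eq:rZ}
r-Z\longrightarrow0\quad\text{in $\nu_V^n$-probability}.
\end{equation}

The density $p(r,y)$ of $\nu_V^n$ with respect to $dr\,d\sigma_{K^n}(y)$ is a constant multiple of $\exp(\sqrt n\,r-\sum_iV(e^{r/\sqrt n}y_i))$. Thus $p(0,y)$ is a constant $p_n$, and $\partial_r\log p=-n^{-1/2}\sum_i(w(x_i)-1)$. Consequently $\iint(\partial_r\sqrt p)^2\,dr\,d\sigma_{K^n}=J/4$, and the Cauchy--Schwarz inequality gives
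\begin{equation}\label{eq:Holder}
\bigl\|\sqrt{p(r,\cdot)}-\sqrt{p_n}\bigr\|_{L^2(\sigma_{K^n})}\le\tfrac12\sqrt{J|r|}.
\end{equation}
In particular, $(\nu_V^n(0\le r\le\delta)/\delta)^{1/2}$ differs from $\sqrt{p_n}$ by at most $\frac12\sqrt{J\delta}$. Letting $n\to\infty$ and then $\delta\to0$, we see from \eqref{eq:rZ} that $p_n\to(2\pi v)^{-1/2}$. Using \eqref{eq:Holder} again,
\[
\iint h^\beta(r)\,|p(r,y)-p_n|\,dr\,d\sigma_{K^n}
\le C\int h^\beta(r)(|r|^{1/2}+|r|)\,dr\le C\beta^{-1/4}.
\]
The function $(2\pi v)^{-1/2}h^\beta$ is $(1+(\beta v)^{-1})^{1/2}$ times the centered Gaussian density of variance $1/\beta$. Let $\mu'$ be the measure under which $r$ has this Gaussian law and $y$ is independent of $r$ with law $\sigma_{K^n}$. The last estimate and \eqref{eq:rZ} give
\[
\limsup_{n\to\infty}\dTV(\mu_{n,\beta},\mu')\le C\beta^{-1/4}.
\]
Since $h^\beta$ is bounded, the law of large numbers gives $\mu_{n,\beta}(\|x\|\le C\sqrt n)\to1$. Hence, outside a set of $\mu'$-measure at most $C\beta^{-1/4}+o(1)$, we have $\|x\|\le C\sqrt n$ and $|r|\le\beta^{-1/4}$. There $\|x-y\|=|1-e^{-r/\sqrt n}|\,\|x\|\le C\beta^{-1/4}$, and the lemma follows.
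\end{proof}

By \eqref{eq:drop} and Lemma \ref{lem:cone}, $(\pi_k)_*\sigma_{K^n}$ converges weakly to $\nu_V^k$. The representation $U\Theta$ in the proof of Lemma \ref{lem:boundary} then recovers the Maxwell--Boltzmann law for Orlicz balls (cf.~\cite{BW,JP}):
\begin{equation}\label{eq:MB}
(\pi_k)_*\epsilon_{K^n}\longrightarrow\nu_V^k\quad\text{weakly as }n\to\infty .
\end{equation}

\begin{lem}\label{lem:flow}
Let $\beta\ge1$ and $\varepsilon>0$. For every sufficiently large $n$ there is a $(1+\varepsilon)$-Lipschitz map $\Psi_n:\R^n\to\R^n$ with $\dTV((\Psi_n)_*\nu_V^n,\mu_{n,\beta})\le\varepsilon$.
\end{lem}

\begin{proof}
Let $\cL u=u''-V'u'$ be the self-adjoint operator in $L^2(\nu_V)$ associated with the Dirichlet form $\int(u')^2d\nu_V$, and let $P_t$ be its Markov semigroup. We first show that every $u$ in the domain of $\cL$ with $\cL u$ bounded satisfies
\begin{equation}\label{eq:reg}
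\|u'\|_\infty+\|u''\|_\infty\le C_V\|\cL u\|_\infty ,
\end{equation}
where $C_V$ depends only on $V$. The function $e^{-V}u'$ and its derivative $e^{-V}\cL u$ are integrable, so $e^{-V}u'$ vanishes at infinity. Thus, for $x\ge0$,
\[
|u'(x)|\le\|\cL u\|_\infty\int_0^\infty e^{V(x)-V(x+y)}\,dy .
\]
Since $V(x+y)-V(x)\ge\max\{V(y),\,yV'(x)\}$, this bounds both $u'$ and $V'u'$, and hence also $u''=\cL u+V'u'$. The case $x\le0$ is symmetric.

Let $\delta>0$. Choose $\phi$ of mean zero such that $\|\phi-(V-m)\|_{L^2(\nu_V)}\le\delta$ and such that $\phi$, $\cL\phi$ and $\cL^2\phi$ are bounded. One may take $\phi=\lambda^2(\lambda-\cL)^{-2}\psi$, where $\psi$ is a bounded mean zero approximation of $V-m$ and $\lambda$ is large. From now on, $C$ and $c$ denote positive constants depending only on $V$, $\beta$ and $\phi$. Put $\phi_t:=P_t\phi$. We have $\|\cL\phi_t\|_\infty\le C$ and $\|\cL(\phi_t-\phi_{t'})\|_\infty\le C|t-t'|$. By \eqref{eq:reg}, $\phi_t(x)$ and $\phi_t'(x)$ are bounded Lipschitz functions of $(t,x)$. Define
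\begin{gather*}
v_t:=\int\phi_t^2\,d\nu_V,\qquad e_t:=\int(\phi_t')^2\,d\nu_V,\qquad
\beta_t:=(\beta^{-1}+v_0-v_t)^{-1},\\
Z_t(x):=\frac1{\sqrt n}\sum_{i=1}^n\phi_t(x_i),\qquad
h_t:=\sqrt{1+\beta_tv_t}\;e^{-\beta_tZ_t^2/2}.
\end{gather*}
Then $\dot v_t=-2e_t$ and $c\le\beta_t\le\beta$. Also $v_t\to0$ as $t\to\infty$, because the kernel of $\cL$ consists of the constants. Since $\int Z_t^2\,d\nu_V^n=v_t$ and $\int(Z_0-Z)^2d\nu_V^n\le\delta^2$, we have for all $n$
\begin{equation}\label{eq:ends}
\|h_t-1\|_{L^1(\nu_V^n)}\le\beta v_t,\qquad
\|h_0-h^\beta(Z)\|_{L^1(\nu_V^n)}\le C_{V,\beta}\,\delta ,
\end{equation}
where $C_{V,\beta}$ does not depend on $\phi$.

For a vector field $W$ on $\R^n$ put $\dv_VW:=\sum_i(\partial_iW_i-V'(x_i)W_i)$. We have $\partial_tZ_t=\dv_V\nabla Z_t$, $\dot\beta_t=-2\beta_t^2e_t$ and $1+\beta_tv_t=\beta_t(\beta^{-1}+v_0)$. Therefore
\[
\partial_th_t=h_t\bigl(-\beta_te_t+\beta_t^2e_tZ_t^2-\beta_tZ_t\,\partial_tZ_t\bigr),
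\]
and so
\begin{equation}\label{eq:cont}
\partial_th_t+\dv_V(h_t\beta_tZ_t\nabla Z_t)
=h_t\beta_t(1-\beta_tZ_t^2)\bigl(\|\nabla Z_t\|^2-e_t\bigr).
\end{equation}
Let $\chi(z):=\max\{-n^{1/4},\min\{z,n^{1/4}\}\}$, and set
\[
W_t:=\beta_t\chi(Z_t)\nabla Z_t,\qquad R_t:=\partial_th_t+\dv_V(h_tW_t).
\]
Where $|Z_t|<n^{1/4}$, \eqref{eq:cont} gives $|R_t|\le C\bigl|\|\nabla Z_t\|^2-e_t\bigr|$, and $\|\nabla Z_t\|^2$ is an average of $n$ bounded independent variables with mean $e_t$. Elsewhere $|R_t|\le Cne^{-c\sqrt n}$, because $|Z_t|,|\partial_tZ_t|\le C\sqrt n$ and $\|\nabla Z_t\|\le C$. Thus
\begin{equation}\label{eq:error}
\|R_t\|_{L^1(\nu_V^n)}\le Cn^{-1/2}\qquad\text{for all }t\ge0 .
\end{equation}

The field $W_t$ is bounded and Lipschitz, so it generates a flow $S_t$ of bi-Lipschitz homeomorphisms of $\R^n$ with $S_0=\mathrm{id}$. The Hessian $\nabla^2Z_t$ is diagonal with entries bounded by $Cn^{-1/2}$. Hence, almost everywhere,
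\[
\nabla W_t=\beta_t\chi'(Z_t)\,\nabla Z_t\otimes\nabla Z_t+\beta_t\chi(Z_t)\nabla^2Z_t\ge-Cn^{-1/4}I .
\]
By Gronwall's inequality, $S_T^{-1}$ is $\exp(CTn^{-1/4})$-Lipschitz for every $T>0$.

For $g\in C_c^1(\R^n)$, the function $g_t:=g\circ S_t^{-1}$ is Lipschitz and compactly supported on $[\,0,T\,]\times\R^n$, and $\partial_tg_t+\langle W_t,\nabla g_t\rangle=0$ almost everywhere. Integration by parts gives
\[
\int g_Th_T\,d\nu_V^n-\int gh_0\,d\nu_V^n=\int_0^T\!\!\int g_tR_t\,d\nu_V^n\,dt .
\]
Put $\Psi_n:=S_T^{-1}$. Combining this identity with \eqref{eq:ends} and \eqref{eq:error}, we obtain
\[
\limsup_{n\to\infty}\dTV((\Psi_n)_*\nu_V^n,\mu_{n,\beta})\le C_{V,\beta}\,\delta+\beta v_T .
\]
We choose first $\delta$ small, then $T$ large, and finally $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:Orlicz}}]
Write $n=n(j)$ and $\mathcal E_j:=\mathcal E^{n}_{V,\{a_{ij}\}_i}$, and let $L_{\{\alpha_i\}}$ denote the diagonal linear map with entries $\alpha_i$. Then $\mathcal E_j=L_{\{a_{ij}\}_i}K^n$. By symmetry, the covariance of $\epsilon_{K^n}$ is $c_n^2I$ for some $c_n>0$. By \eqref{eq:MB} and (L1), $c_n^2\to\int t^2d\nu_V>0$. So the bodies $\mathcal E_j$ have principal deviations $c_na_{ij}$ and satisfy (B1) and (B2) with $\Lambda^k=\Lambda^k_{V,\{a_i\}}$. By Lemma \ref{lem:boundary}, the box distance between $\mathcal E_j$ and its boundary tends to zero. Theorems \ref{thm:main} and \ref{thm:box} now give the three criteria, and also the weak convergence if $a_i\to0$.

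Assume that $a_\infty:=\lim_ia_i>0$, and put $\cP:=\cP\Lambda^\infty_{V,\{a_i\}}$. By compactness and Lemma \ref{lem:lower}, it suffices to show that every subsequential weak limit $\cP_\infty$ of the boundaries $\partial\mathcal E_j$ is contained in $\cP$.

Let $\varepsilon>0$. Choose $N$ with $a_N<(1+\varepsilon)a_\infty$, and put $b_i:=a_i$ for $i\le N$ and $b_i:=a_\infty$ for $i>N$. Since $a_{ij}$ is nonincreasing in $i$, we have $a_{ij}\le(1+\varepsilon)b_i$ for all $i$ when $j$ is large. Since $b_i\le a_i$, the space $\Lambda^n_{V,\{b_i\}}$ belongs to $\cP$.

By Lemma \ref{lem:cone}, choose $\beta$ such that $\dP(\mu_{n,\beta},\sigma_{K^n})\le\varepsilon$ for large $n$. With $\Psi_{n-N}$ from Lemma \ref{lem:flow}, define
\[
T_j:=L_{\{a_{ij}\}_i}\circ(\mathrm{id}_{\R^N}\times\Psi_{n-N})\circ L_{\{b_i\}}^{-1}.
\]
Because $b_i$ is constant for $i>N$, the conjugate of $\mathrm{id}_{\R^N}\times\Psi_{n-N}$ by $L_{\{b_i\}}$ is $(1+\varepsilon)$-Lipschitz. Hence $T_j$ is $(1+\varepsilon)^2$-Lipschitz for large $j$. By \eqref{eq:drop}, for large $j$ it sends the measure of $\Lambda^n_{V,\{b_i\}}$ to a measure whose Prokhorov distance from $\sigma_{\mathcal E_j}$ is at most $3\varepsilon\max\{1,a_{1j}\}$.

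Letting $\varepsilon$ tend to zero slowly with $j$, we obtain mm-spaces $Y_j$ and numbers $t_j\to1$ such that $\square(Y_j,\partial\mathcal E_j)\to0$ and $t_jY_j\in\cP$. Here $tY$ denotes $Y$ with its metric multiplied by $t$. By (P1) and (P2), every $Y\in\cP_\infty$ is the box limit, along the subsequence, of spaces $Y_j'\prec Y_j$. It is then also the box limit of $t_jY_j'\in\cP$, and therefore $Y\in\cP$.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $\{a_i\}$ be a nonincreasing sequence with limit $a_\infty>0$. There is a sequence of convex bodies satisfying {\rm(B1)} and {\rm(B2)}, for which each $\nu^k$ is the centered Gaussian measure with variances $a_1^2,\dots,a_k^2$, and which has no subsequence converging weakly to $\cP\Gamma^\infty_{\{a_i^2\}}$.
\end{prop}

\begin{proof}
Let the $j$-th body be the product of the ellipsoid in $\R^j$ with principal deviations $a_1,\dots,a_j$ and the $l^1$-ball in $\R^j$ with all principal deviations equal to $a_\infty$. By \eqref{eq:MB} and (L1), conditions (B1) and (B2) hold with the stated $\nu^k$, and the law of the last coordinate converges to the two-sided exponential measure $\lambda$ of variance $a_\infty^2$. By (P2), every subsequential weak limit contains $(\R,|\cdot|,\lambda)$.

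Suppose that this space belongs to $\cP\Gamma^\infty_{\{a_i^2\}}$. By (P1) and the definition of $\dconc$, the measure $\lambda$ is then a weak limit of laws of $1$-Lipschitz functions on the spaces $\Lambda^k$. By Gaussian concentration, for $0<\kappa<1$ each of these laws gives mass at least $1-\kappa$ to a closed interval of length $2a_1\sqrt{2\log(2/\kappa)}$. The same must hold for $\lambda$. However, the shortest interval of $\lambda$-measure $1-\kappa$ has length $\sqrt2\,a_\infty\log(1/\kappa)$. This is a contradiction for small $\kappa$.
\end{proof}

\section{Box convergence of convex bodies}

Once the limit in the concentration topology is known, box convergence can be tested on the distribution of the distance between two random points.

\begin{proof}[Proof of Theorem {\rm\ref{thm:box}}]
Assume that $\{a_i\}\in l^2$ and that $\{a_{ij}\}_i\to\{a_i\}$ in $l^2$. Regarding all measures as measures on $l^2$, we have
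\[
\limsup_{j\to\infty}\dP(\mu_j,(\pi_k)_*\mu_j)^4
\le\lim_{j\to\infty}\sum_{i>k}a_{ij}^2=\sum_{i>k}a_i^2 ,
\]
which tends to zero as $k\to\infty$. By (B2), $\mu_j$ converges weakly to $\nu^\infty$. Hence $X_j$ box converges to $\Lambda^\infty$ by (P1).

Conversely, assume that $\{X_j\}$ box converges. It then converges in the concentration topology, so by Theorem \ref{thm:main} we have $\{a_i\}\in l^2$ and the limit is $\Lambda^\infty$. Let $D_j$ and $D$ be the distances between two independent random points of $X_j$ and of $\Lambda^\infty$, respectively. By the definition of the box distance, $D_j$ converges to $D$ in law. In particular the laws of $D_j$ are tight, and (L1) shows that $\E D_j^4$ is bounded. Therefore
\[
2\sum_{i=1}^\infty a_{ij}^2=\E D_j^2\longrightarrow\E D^2=2\sum_{i=1}^\infty a_i^2 .
\]
Coordinatewise convergence together with convergence of the norms implies convergence in $l^2$, and the proof is complete.
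\end{proof}

\end{document}
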